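\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumerate}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pos}{pos}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\algmain}{\textnormal{\textsf{OneVar}}}

\title{One-variable word equations in linear time and constant space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that all solutions of a one-variable word equation of length $n$ can be found deterministically
in $\Oh(n)$ time and constant working space, when the input is read-only and letters can only be tested for equality.
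The earlier linear-time algorithm, due to Je\.z, needs an integer alphabet, linear space and range minimum queries.
With letter comparisons alone, the best known bound was $\Oh(n\log\#_X)$, where $\#_X$ counts the occurrences of the variable.
Our main step computes a constant number of integers such that every non-empty solution has one of them as a period.
For an equation given in packed form over an alphabet of size $\sigma$,
the same reduction lowers the running time to $\Oh(n/\log_\sigma n)$, the time needed to read the input.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Word equations}
A word equation is a pair of words over letters and variables.
A solution replaces the variables by words so that the two sides become equal.
Makanin~\cite{makanin} proved that the existence of a solution is decidable,
and Plandowski~\cite{plandowski} placed the problem in \textsf{PSPACE}.
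As it is \textsf{NP}-hard, fast algorithms have been sought for equations with few variables.
For two variables Charatonik and Pacholski~\cite{CP} gave a polynomial algorithm,
and D\k{a}browski and Plandowski~\cite{DPtwo} one that runs in $\Oh(n^5)$ time.

\subsubsection{One variable}
Let $n$ be the length of an equation in one variable $X$, and let $\#_X$ be the number of occurrences of $X$.
Eyono Obono, Goralcik and Maksimenko~\cite{EGM} solved such equations in $\Oh(n\log n)$ time.
D\k{a}browski and Plandowski~\cite{DP} obtained $\Oh(n+\#_X\log n)$ for finite or integer alphabets,
and Laine and Plandowski~\cite{LP} obtained $\Oh(n\log \#_X)$ when letters can only be compared.
The logarithms reflect the number of candidate solutions that these algorithms test.

Je\.z~\cite{jez} reached $\Oh(n)$ using recompression.
His algorithm still tests $\Oh(\log n)$ candidates, but amortises the tests against the shrinking of the equation.
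It sorts letters as integers, rewrites the equation in linear space,
and relies on a suffix array with range minimum queries.
He asked whether linear time is possible without these queries.

Later Nowotka and Saarela~\cite{NS} proved that a finite solution set has at most three elements.
This suggests that a constant number of candidates should suffice, but it does not say how to find them.

\subsubsection{Results}
We show how to find them, and obtain two deterministic algorithms that report all solutions.
\begin{itemize}
\item The first runs in $\Oh(n)$ time and constant space, and only tests letters for equality (Theorem~\ref{thm:main}).
It needs no range minimum queries, which answers Je\.z's question, and it removes the logarithm from the bound of Laine and Plandowski.
\item The second runs in $\Oh(n/\log_\sigma n)$ time on a packed equation over $\sigma$ symbols (Theorem~\ref{thm:packed}).
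\end{itemize}
Each running time is proportional to the size of the input in its model.

\subsection{Sums of words}
Building on work of Saarela~\cite{saarela}, Nowotka and Saarela give the letters numerical weights and draw a word as the graph of its prefix sums.
They then compare two features of this graph on the two sides of the equation: the area under it, and its first highest point.
We take both comparisons from them, in Lemmata~\ref{lem:area} and~\ref{lem:peak}.

Their proof starts from solutions. One is normalised to be empty, and the weights are chosen so that another has sum zero.
When these weights give too little information, the equation is re-encoded or cut, within an argument by minimal counterexample.
An algorithm has no solution to start from, and in constant space it cannot store a re-encoded equation.
Our main new idea is to weigh the occurrences of one word $f$ instead of letters.
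We show that a suitable $f$ can be read off the equation, and that a single use of it is enough.

\subsection{Outline of the algorithm}
All solutions with a given period can be found in linear time and constant space (Section~\ref{sec:prelim}).
It therefore suffices to compute $\Oh(1)$ numbers among which every solution has a period.
For solutions whose lengths are within a constant factor of a given number this is simple, so the task is to locate $\Oh(1)$ such scales.

In Section~\ref{sec:main} we look at the side that begins with $X$, and at the first two different words $u$ and $v$ that follow $X$ on it.
After disposing of $\Oh(1)$ scales we find a word $f$ whose occurrences distinguish $u$ from $v$.
The area then gives weights under which all remaining solutions have the same sum.
The first highest point determines either the length of a solution or its height.
By the choice of $f$, the height in turn determines $\Oh(1)$ possible periods.
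Section~\ref{sec:packed} implements the same algorithm on packed words.

\subsubsection*{A note on the computational model}
In Sections~\ref{sec:prelim} and~\ref{sec:main} the equation is in read-only memory with random access.
We can test whether a symbol is $X$ and whether two letters are equal. No order on the letters is available.
\emph{Constant space} means $\Oh(1)$ registers of $\Oh(\log n)$ bits, with the usual arithmetic in unit time.
All procedures in these two sections use constant space, and we do not repeat this in the lemmata.
Auxiliary words are never written down. Each is described by $\Oh(1)$ numbers, from which any of its letters is located in the input in constant time.

The only algorithm that we import there is that of Galil and Seiferas~\cite{GS}.
It lists the occurrences of a pattern in a text from left to right, in linear time and constant space, using only equality tests.

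\section{Preliminaries}
\label{sec:prelim}

\subsection{Periods and overlaps}
Positions start at $0$, and $w[i,j)$ is the factor of $w$ on positions $i,\dots,j-1$.
A \emph{period} of $w$ is an integer $\pi$ with $1\le \pi\le|w|$ such that $w[i]=w[i+\pi]$ whenever both are defined.
The least period is $\per(w)$.
A \emph{border} is a proper prefix that is also a suffix. There is one of length $a$ exactly when $|w|-a$ is a period.
By the theorem of Fine and Wilf~\cite{FW}, if $\pi$ and $\pi'$ are periods and $\pi+\pi'\le|w|$, then $\gcd(\pi,\pi')$ is a period.
We use the following standard facts, in which $\pi=\per(w)$.
\begin{enumerate}[(P1)]
\item Distinct occurrences of $w$ in a text start at least $\pi$ positions apart.
\item Every period of $w$ that is at most $|w|/2$ is a multiple of $\pi$.
If $w$ occurs at $t$ and $t'$, where $t<t'\le t+|w|/2$, then $\pi$ divides $t'-t$ and the text has period $\pi$ on $[t,t'+|w|)$.
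\item For $\pi\le a<|w|$, there is a border of length $a$ if and only if $a\equiv|w|\pmod\pi$.
\end{enumerate}

An \emph{overlap} of a pair of words $(s,p)$ is a number $a\geq0$ such that $s$ ends with the prefix of $p$ of length $a$.
The next lemma is folklore; we include the proof because of the space bound.

\begin{lemma}
\label{lem:overlaps}
Let $1\le\lambda\le\mu\le2\lambda$.
The overlaps of $(s,p)$ in $[\lambda,\mu]$ form an arithmetic progression, which can be computed in $\Oh(\lambda)$ time.
If it has at least two terms and $a$ is the largest, then its difference is $\per(p[0,a))$, and this is at most $\mu-\lambda$.
\end{lemma}
\begin{proof}
The terms below $a$ correspond to the periods of $p[0,a)$ that are at most $a-\lambda\le a/2$. So the structural claims follow from (P2).

For the computation we split the interval in two, and so may assume that $\lambda,\mu$ are integers with $\mu\le 3\lambda/2$ and $\mu\le|s|,|p|$.
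Let $T$ be the suffix of $s$ of length $\mu$.
An overlap $a$ gives an occurrence of $g=p[0,\lambda)$ in $T$ at position $\mu-a$.
If $g$ occurs in $T$ at most once, we check directly.
Otherwise, by (P2), the occurrences form a progression with difference $\pi=\per(g)$, inside one maximal factor $T[b,e)$ with period $\pi$.
Let $\rho$ be the length of the longest prefix of $p[0,\mu)$ with period $\pi$.
If $e=\mu$, the occurrence at $t$ gives an overlap exactly when $\mu-t\le\rho$.
If $e<\mu$, only $t=e-\rho$ can give one, and we check it directly.
\end{proof}

By doubling $\lambda$, we can list all overlaps up to $\mu$ in $\Oh(\mu)$ time.
Using the pair $(w,w)$, we can decide in $\Oh(|w|)$ time whether $\per(w)\le|w|/2$, and compute $\per(w)$ if so.

We will search for one long word around many short ones, and cannot afford to read the long word each time.
Related queries, answered there with larger data structures, are studied in~\cite{pissis}.

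\begin{lemma}
\label{lem:gap}
Let $\per(f)>|f|/4$ and $|s|=|p|=|f|-1$.
After preprocessing in $\Oh(|f|)$ time, we can list the occurrences of $f$ in $szp$ from left to right, for any given word $z$, in $\Oh(|z|+1)$ time.
\end{lemma}
\begin{proof}
If $|z|\ge|f|/4$, we run string matching. So let $|z|<|f|/4$.
An occurrence aligns $z$ with an interval $[a,a')$ of positions of $f$, where $a'=a+|z|$; the interval may stick out of $f$.
We first compute $\Oh(1)$ \emph{pivots} in $[0,|f|]$, independent of $z$, such that
\begin{equation}
\label{eq:pivot}
\text{for every occurrence, some pivot $t$ satisfies } a\le t\le a'.
\end{equation}
The pivots $0$ and $|f|$ serve when $a\le0$ or $a'\ge|f|$.
Otherwise $a$ is an overlap of $(s,f)$, and $|f|-a'$ is an overlap of $(f,p)$.
One of them is at least $|f|/4$, and by symmetry we consider the case $a\ge|f|/4$.

By Lemma~\ref{lem:overlaps}, the overlaps of $(s,f)$ in $[|f|/4,|f|]$ form three progressions with differences at most $|f|/4$.
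Let $a_0$ be the largest term of the one containing $a$, and make $a_0$ a pivot.
If $a<a_0$, let $\pi$ be the difference, and make $a_0-\pi$ a pivot.
The case left is $a'<a_0-\pi$.
Let $\rho$ and $\rho'$ be the lengths of the longest prefixes with period $\pi$ of $f$ and of $p$.
We have $a_0\le\rho<|f|$, because $\pi<\per(f)$.
As $f[a',|f|)$ is a prefix of $p$, it follows that $\rho'=\rho-a'$.
So we make $\rho-\rho'$ a pivot, and \eqref{eq:pivot} holds.

For each pivot $t$ we store the overlaps of $(s,f)$ in $[t/2,t]$ and those of $(f,p)$ in $[(|f|-t)/2,|f|-t]$.
Given $z$, we find the occurrences with $t-|z|\le a\le t$ as follows.
\begin{itemize}
\item If $t\ge2|z|$ and $|f|-t\ge2|z|$, we search for $z$ in $f[t-|z|,t+|z|)$.
For each match we look up $a$ and $|f|-a'$ in the stored progressions.
\item If $|f|-t<2|z|$, then $t>2|z|$.
We list the overlaps $|f|-a$ of $(f,zp)$ up to $3|z|$, and look up each $a$ in the first progression.
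\item The case $t<2|z|$ is symmetric.
\end{itemize}
This takes $\Oh(|z|+1)$ time. By (P1) there are $\Oh(1)$ occurrences, so we can sort them and remove repetitions.
\end{proof}

\subsection{One-variable equations}
Let $\cA=\cB$ be an equation with the variable $X$, and let $n=|\cA|+|\cB|$.
We write $\cA(x)$ for the result of replacing each $X$ by the word $x$, and call $x$ a \emph{solution} if $\cA(x)=\cB(x)$.
The empty word is tested separately. From now on solutions are non-empty, and $\ell$ stands for $|x|$.

We cancel the longest common prefix of the sides, and then the longest common suffix.
If both sides vanish, every word is a solution.
If just one vanishes, or if both begin with letters, or both end with letters, there is no solution.
So let $\cB$ begin with $X$, and let $A_0\ne\epsilon$ be the longest prefix of $\cA$ without $X$.
A solution $x$ is a prefix of $A_0x$, and hence of the infinite word
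\[
P=A_0A_0A_0\cdots .
\]
Thus a solution can be reported by giving its length.

If the sides have different numbers of occurrences of $X$, comparing lengths leaves at most one value $\ell\le n$.
We test it with Lemma~\ref{lem:test} below.
Otherwise the equation has the form
\begin{equation}
\label{eq:form}
A_0XA_1\cdots XA_m=XB_1\cdots XB_m ,
\end{equation}
and we may assume that $|A_0\cdots A_m|=|B_1\cdots B_m|$, as there is no solution otherwise.
We call the $A_i$ and $B_i$ \emph{explicit words}; they may be empty.
Exactly one of $A_m$, $B_m$ is non-empty, say $C$, and every solution is a suffix of $Q=\cdots CCC$.
In particular, its length is an overlap of $(Q,P)$.

\subsection{Testing a substitution}
The word $\cA(x)$ can have quadratic length, so we cannot read it letter by letter.
Cut $\cA(x)$ and $\cB(x)$ at every position where a copy of $x$ begins or ends on either side.
We call the resulting $\Oh(n)$ intervals \emph{segments}.

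\begin{lemma}
\label{lem:test}
Given $x$ with $|\cA(x)|=|\cB(x)|$, we can find the first position at which these words differ, or establish that they are equal, in $\Oh(n+\ell)$ time.
\end{lemma}
\begin{proof}
We store the lengths of the borders of $x$ in $[\ell/4,\ell]$.
If $\pi=\per(x)\le\ell/2$, we also store $\pi$ and the lengths of the borders in $[\pi/2,\pi]$.
Then we process the segments from left to right.
Those inside an explicit word on at least one side are compared directly, in $\Oh(n)$ time in total.

Any other segment is the intersection of two copies of $x$. Let $a$ be its length.
If $a=\ell$, there is nothing to check. Otherwise we must check that $x$ has a border of length $a$.
Let $z$ be the explicit word just before the copy that starts later.
If $a\ge\ell/4$, the answer is stored.
If $a\le|z|$, we compare directly and charge the cost to $z$; no word is charged twice.

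Suppose that $|z|<a<\ell/4$.
The earlier copy starts before $z$ does.
It therefore meets the copy preceding $z$ in a segment of length $\ell-a-|z|$, which has already been verified.
So $a+|z|<\ell/2$ is a period of $x$. Hence $\pi$ is known, and $\pi\le a+|z|<2a$.
If $a<\pi$, the answer is stored, and otherwise it is given by (P3).

In the first segment that fails, we locate the mismatch directly.
\end{proof}

\subsection{Solutions with a given period}
The alternative in the next lemma is due to D\k{a}browski and Plandowski~\cite[Lemma~1]{DP}. We need to decide it in constant space.

\begin{lemma}
\label{lem:periodic}
Given $\pi=\Oh(n)$, we can find in $\Oh(n)$ time a set of solutions of~\eqref{eq:form} that includes all those with period $\pi$.
Either the set has at most one element, or its lengths form an infinite arithmetic progression.
\end{lemma}
\begin{proof}
Let $p$ be the primitive root of $P[0,\pi)$; its length is the least period of $P[0,\pi)^2$.
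Replace $\pi$ by $|p|$, and let $q$ be the suffix of $Q$ of length $\pi$.
The solutions sought are prefixes of $ppp\cdots$ that end with $q$.
If $q$ is not a rotation of $p$, there are none.
Otherwise there is a unique residue $\rho$ such that these prefixes are exactly those of length $\ell\ge\pi$ with $\ell\equiv\rho\pmod\pi$.
We consider only such $\ell$.

A \emph{defect} of a word $w$ is a position $t\ge\pi$ with $w[t]\ne w[t-\pi]$, labelled by $w[t]$.
Two words of equal length are equal if and only if they have the same first $\pi$ letters and the same labelled defects.

The first $\pi$ letters of each side do not depend on $\ell$.
Each defect lies in the \emph{zone} of an explicit word $z$, which consists of $z$ and the next $\pi$ letters.
The defects in this zone are determined by $qzp$, with $q$ or $p$ omitted at the ends of the side.
So the number of defects on a side does not depend on $\ell$.
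The $e$-th defect has a fixed label and position $a+i\ell$, with fixed $i$ and fixed $0\le a<n+\pi$.

Apply Lemma~\ref{lem:test} to the length $\ell^*$ with $n+\pi\le\ell^*<n+2\pi$.
The number $a+i\ell^*$ determines $a$ and $i$. Hence, if the test succeeds, all the lengths considered give solutions.
Otherwise let $t^*$ be the first mismatch. If $t^*<\pi$, there is no solution.

If $t^*\geq\pi$, the sides have the same defects before $t^*$, say $e-1$ of them, but not the same $e$-th defect.
For a solution to exist, both sides must have an $e$-th defect, with equal labels.
Their positions $a+i\ell$ and $a'+i'\ell$ then differ at $\ell^*$, so they agree for at most one $\ell$.
This $\ell$ is $\Oh(n)$, and we test it.

It remains to find the first defect at or after $t^*$ on each side.
As $p$ is primitive, $qzp$ has no defect if and only if $z$ is a prefix of $qqq\cdots$ and $\pi$ divides $|z|+\rho$.
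This is checked in $\Oh(|z|+1)$ time.
So we scan letter by letter only the zone containing $t^*$, if any, the next zone with a defect, and the last zone.
\end{proof}

\section{Main algorithm}
\label{sec:main}

Fix an equation~\eqref{eq:form}. Let $k$ be the least index with $B_k\ne B_1$, or $k=m$ if there is none. Put
\[
N=|A_0|,\qquad u=B_1,\qquad v=B_k,\qquad r=\max(|u|,|v|).
\]
For a solution $x$, the word $\cA(x)=\cB(x)$ begins with $A_0$, and it also begins with $(xu)^{k-1}xv$.

A set of numbers \emph{covers} a solution if it contains one of its periods.
For example, $\ell$ covers a solution of length $\ell$, and $N$ covers all solutions with $\ell\ge N$.
We say that some solutions are \emph{easy} if we can compute, in $\Oh(n)$ time and constant space, a set of $\Oh(1)$ numbers of size $\Oh(n)$ that covers them all.

\begin{algorithm}[H]
\caption{\algmain{} Reports all solutions of an equation of the form~\eqref{eq:form}}
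\begin{algorithmic}[1]
\State $\Pi\gets$ a cover of the solutions with $\ell\le2r$ or $8k\ell\ge N$ \label{line:short}
\Comment{Lemmata~\ref{lem:scale}--\ref{lem:short}}
\If{$k<m$}
 \State search for a word $y$, adding to $\Pi$ a cover of the solutions passed over \Comment{Lemma~\ref{lem:search}}
 \If{$y$ was found}
  \State mark the occurrences of $f=yu$ and compute the weights \Comment{Lemma~\ref{lem:area}}
  \State add to $\Pi$ a cover of the remaining solutions \Comment{Lemma~\ref{lem:peak}}
 \EndIf
\EndIf
\For{$\pi\in\Pi$}
 \State report the solutions with period $\pi$ \Comment{Lemma~\ref{lem:periodic}}
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:main}
All solutions of a one-variable word equation of length $n$ can be found deterministically in $\Oh(n)$ time and constant space,
with read-only input and only equality tests on letters.
Unless every word is a solution, the output consists of $\Oh(1)$ lengths and at most one infinite arithmetic progression of lengths.
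\end{theorem}

The proof takes the rest of this section. We show that the set of all solutions is easy.

\subsection{Solutions of restricted length}

\begin{lemma}
\label{lem:scale}
Given $\lambda=\Oh(n)$, the solutions with $\lambda\le\ell\le2\lambda$ are easy.
\end{lemma}
\begin{proof}
Compute the overlaps of $(Q,P)$ in $[\lambda,2\lambda]$. If there is only one, take it.
If there are more, take the difference of the progression.
By Lemma~\ref{lem:overlaps} it is at most $\lambda$ and is a period of all the corresponding prefixes of $P$.
\end{proof}

As $k$ is unbounded, we also need to handle ranges of lengths of ratio $\Oh(k)$.

\begin{lemma}
\label{lem:kscale}
Given $\lambda\le N$, the solutions with $|u|\le\ell\le\lambda\le8k\ell$ are easy.
\end{lemma}
\begin{proof}
Let $\mu=\lfloor\lambda/8\rfloor$.
If $4\ell>\mu$, then $\lambda/32<\ell\le\lambda$, and five uses of Lemma~\ref{lem:scale} suffice.
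Otherwise $|xu|\le2\ell\le\mu/2$.
Since $\mu\le k\ell$, the word $A_0[0,\mu)$ is a prefix of $(xu)^{k-1}x$, so it has period $|xu|$.
By (P2), $\pi=\per(A_0[0,\mu))$ divides $|xu|$.
If $\ell\ge\pi$, then $\pi$ covers $x$.
If $\ell<\pi$, then $|xu|<2\pi$, and hence $\ell=\pi-|u|$.
\end{proof}

\begin{lemma}
\label{lem:short}
The solutions with $\ell\le r$ are easy.
\end{lemma}
\begin{proof}
We may assume that $\ell<N$.
We treat two cases together: $i=1$ with $\ell\le|u|$, and $i=k>1$ with $|u|<\ell\le|v|$.
Let $g$ be the prefix of $B_i$ of length $\mu=\min(|B_i|,\lfloor N/2\rfloor)$. In both cases $\ell\le2\mu$.
The word $B_i$ starts in $\cB(x)$ at position
\[
T=i\ell+(i-1)|u|\le2k\ell .
\]

Suppose that $T>\mu/2$.
For $i=1$ this gives $\mu/2<\ell\le2\mu$, and Lemma~\ref{lem:scale} applies.
For $i=k>1$ it gives $\ell\le2\mu\le8k\ell$, and Lemma~\ref{lem:kscale} applies.

So let $T\le\mu/2$. Then $g$ occurs in $A_0$ at $T$.
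Let $T_0\le\mu/2$ be its first occurrence. The equality $T=T_0$ determines $\ell$, so assume that $T>T_0$.
By (P2), $\pi=\per(g)$ is at most $T-T_0$ and is a period of $A_0[T_0,T+\mu)$.
Let $\tau\le T_0$ be least such that $A_0[\tau,T_0+\mu)$ has period $\pi$.
The numbers $\pi$ and $\tau$ do not depend on $x$.
The word $A_0[\tau,T)$ has period $\pi$, and $x=A_0[T-\ell,T)$. There are three possibilities.
\begin{itemize}
\item If $\ell<\pi$, then $\ell<T$, so $i=k>1$. As $\ell<\pi\le2k\ell$, Lemma~\ref{lem:kscale} applies with $\lambda=\pi$.
\item If $\pi\le\ell\le T-\tau$, then $\pi$ covers $x$.
\item If $\ell>T-\tau$, then the longest suffix of $x$ with period $\pi$ is proper and has length $T-\tau$.
It is therefore also the longest suffix of $Q$ with period $\pi$.
We find its length by scanning at most $N$ letters of $Q$. This determines $T$, and hence $\ell$.
\qedhere
\end{itemize}
\end{proof}

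These lemmata implement line~\ref{line:short}; for $8k\ell\ge N$ we use Lemma~\ref{lem:kscale} with $\lambda=N$.
If $k=m$, then $kr\ge|B_1\cdots B_m|\ge N$, so this line covers all solutions.
From now on let $k<m$. Then $k\ge2$, $u\ne v$ and $r\ge1$.

\subsection{Choosing the marked word}
We look for a common prefix and suffix $y$ of the longer solutions that has a large period, and for which $yu$ is not a rotation of $yv$.
The next lemma shows that the second requirement can fail only early.

\begin{lemma}
\label{lem:rotation}
If a word $y$ begins with $(xu)^{k-1}xv$ for some $x$, then $yu$ is not a rotation of $yv$.
\end{lemma}
\begin{proof}
Suppose that it is, so $|u|=|v|$.
For this proof only, order the letters so that $u<v$ lexicographically.
For every factorisation $y=y'y''$, the rotation $y''uy'$ of $yu$ is smaller than $y''vy'$, which is also a rotation of $yu$.
Hence the greatest rotation of $yu$ starts inside $u$.
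It begins with $sy$ for some suffix $s$ of $u$, and so with $s(xu)^{k-2}xu$.
But $y$ begins with $xu(xu)^{k-2}xv$, so it has the factor $s(xu)^{k-2}xv$.
The rotation starting with this factor is greater, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:search}
In $\Oh(n)$ time we can either cover all solutions with $\Oh(1)$ numbers,
or cover in this way all solutions with $\ell\le2|y|$, for a word $y$ that we compute and that satisfies:
\begin{enumerate}[\upshape(Y1)]
\item $y$ is a prefix of $A_0$ and a suffix of $Q$;
\item $\per(y)>r$ and $\per(y)>|y|/3$;
\item $yu$ is not a rotation of $yv$.
\end{enumerate}
\end{lemma}
\begin{proof}
We describe one \emph{round}, which is given a number $\lambda\ge2r$.
If $\per(P[0,\lambda))>\lambda/2$, put $\lambda'=\lambda$.
Otherwise let $\pi=\per(P[0,\lambda))$, and let $\lambda'$ be the length of the shortest longer prefix of $P$ that does not have period $\pi$.
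Then find the least overlap $a\ge\lambda'$ of $(Q,P)$ by doubling, and put $y=P[0,a)$.
The round \emph{fails} if $\lambda$, $\lambda'$ or $a$ would exceed $N$.

A successful round takes $\Oh(|y|)$ time, and every solution with $\lambda\le\ell<|y|$ has $\ell<\lambda'$ and is covered by $\pi$.
A failed round takes $\Oh(n)$ time, and in the same way covers all solutions with $\lambda\le\ell\le N$.
(If $\pi$ is undefined, there are no such solutions.)

We claim that $\pi'=\per(P[0,\lambda'))$ exceeds $\lambda'/2$. This is clear if $\lambda'=\lambda$.
Otherwise $\pi'\le\lambda'/2$ would give $\pi+\pi'\le\lambda'-1$.
By the theorem of Fine and Wilf applied to $P[0,\lambda'-1)$, the number $\pi$ would divide $\pi'$.
So $P[0,\lambda')$ would have period $\pi$, which is false.
Consequently $\per(y)>\lambda'/2\ge r$.
Moreover, $|y|-\per(y)$ is an overlap of $(Q,P)$ smaller than $a$, so it is smaller than $\lambda'$.
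Hence $|y|<3\per(y)$, and $y$ satisfies (Y1) and (Y2).

Start with $\lambda=2r$. After a successful round, test (Y3) by string matching in $\Oh(|y|)$ time.
If it does not hold, start a new round with $\lambda=2|y|$.
The lengths grow geometrically, so the total time is $\Oh(n)$.

Let $\lambda$ be the argument of the last round.
The required solutions with $\ell\ge\lambda$ are covered by $N$, by the number $\pi$ of this round, and by Lemma~\ref{lem:scale} for the range $[|y|,2|y|]$.
Those with $\ell\le2r$ are covered by Lemmata~\ref{lem:short} and~\ref{lem:scale}.
This is all if there was one round.
Otherwise $\lambda=2|y'|$, where $y'$ was found in the previous round and violates (Y3).
Lemma~\ref{lem:scale} covers the range $[|y'|,2|y'|]$.

Finally, let $r<\ell\le|y'|$.
Both $y'$ and $(xu)^{k-1}xv$ are prefixes of $\cB(x)$, and by Lemma~\ref{lem:rotation} the first is the shorter.
So $|y'|\le2k\ell$, and Lemma~\ref{lem:kscale} applies to $|y'|$.
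\end{proof}

Suppose that $y$ was found, and put $f=yu$.
By (Y2), $\per(f)\ge\per(y)>\max(r,|f|/4)$.
It is left to cover the \emph{remaining} solutions, those with
\[
\ell>2|y|\qquad\text{and}\qquad 8k\ell<N .
\]
Each of them is longer than $f$.
So it begins with the prefix $p$ of $P$ of length $|f|-1$, and ends with the suffix $s$ of $Q$ of the same length.

\subsection{Weights}
For $|w|\ge|f|-1$, let $\chi(w)$ be the binary word of length $|w|-|f|+1$ that has $1$ at the positions where $f$ occurs in $w$.
For an explicit word $z$ between two occurrences of $X$, put $\widehat z=\chi(szp)$. This defines in particular $\widehat u$ and $\widehat v$.
At the ends of the sides put $\widehat A_0=\chi(A_0p)$, $\widehat A_m=\chi(sA_m)$ and $\widehat B_m=\chi(sB_m)$.
If $x$ is a remaining solution and $\xi=\chi(x)$, then applying $\chi$ to both sides gives
\begin{equation}
\label{eq:binary}
\widehat A_0\xi\widehat A_1\cdots\xi\widehat A_m=\xi\widehat B_1\cdots\xi\widehat B_m .
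\end{equation}
We do not store these words. By Lemma~\ref{lem:gap}, the ones of $\widehat z$ can be listed in $\Oh(|z|+1)$ time; for the three end words we use string matching.
So a \emph{pass} over~\eqref{eq:binary}, which treats each block of zeros as a single item, takes $\Oh(n)$ time.

The $i$-th copy of $\xi$ starts
\[
d_i=|A_0\cdots A_{i-1}|-|B_1\cdots B_{i-1}|
\]
positions later on the left than on the right.
Let $m'$ be the least index with $|\widehat B_{m'}|\ge d_{m'}$.
It exists, because $|\widehat B_m|=|B_m|=d_m+|A_m|$.
As $d_1=N$ and $d_{i+1}=d_i-|\widehat B_i|+|\widehat A_i|$, the numbers $d_1,\dots,d_{m'}$ are positive.
We cut~\eqref{eq:binary} where the $m'$-th copy of $\xi$ ends on the left. This shows that $\cA'(\xi)=\cB'(\xi)$, where
\[
\cA'=\widehat A_0X\widehat A_1\cdots\widehat A_{m'-1}X,\qquad
\cB'=X\widehat B_1\cdots\widehat B_{m'-1}X\,\widehat B_{m'}[0,d_{m'}) .
\]
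Write $|w|_1$ for the number of ones in $w$.

\begin{lemma}
\label{lem:area}
In $\Oh(n)$ time we can compute integers $D>0$, $K$ and $K_0$, of absolute value polynomial in $n$, such that the \emph{weight}
\[
\wt(w)=D|w|_1-K|w|
\]
satisfies $\wt(\xi)=K_0$ for every remaining solution.
\end{lemma}
\begin{proof}
Let $\pos(w)$ be the sum of the positions of the ones in $w$.
The $i$-th copies of $\xi$ contribute $d_i|\xi|_1$ to $\pos(\cA'(\xi))-\pos(\cB'(\xi))$.
An explicit one that is preceded by $i$ occurrences of $X$ lies $i|\xi|$ positions further than it does when $X$ is erased.
Let $K$ be the sum of these numbers $i$ over the ones of $\cB'$, minus the same sum for $\cA'$.
With $D=d_1+\dots+d_{m'}$ and $K_0=\pos(\cB'(\epsilon))-\pos(\cA'(\epsilon))$ we get
\[
0=\pos(\cA'(\xi))-\pos(\cB'(\xi))=D|\xi|_1-K|\xi|-K_0 .
\]
All three numbers are computed in a pass.
\end{proof}

The next lemma is the reason for our choice of $f$.

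\begin{lemma}
\label{lem:nonzero}
For a remaining solution, $\wt(\xi\widehat u)$ and $\wt(\xi\widehat v)$ are not both zero.
\end{lemma}
\begin{proof}
Suppose that they are, and let $\beta=K/D$. Then
\[
|\xi\widehat u|_1=\beta(\ell+|u|),\qquad|\xi\widehat v|_1=\beta(\ell+|v|).
\]
The number $|\xi\widehat u|_1$ counts the occurrences of $f$ that start in one period $xu$ of the infinite word $xuxu\cdots$.
It is positive, as $x$ ends with $y$. By (P1) it is at most $(\ell+|u|)/\per(f)$. Hence $0<\beta<1/r$.
The integer $|\widehat u|_1-|\widehat v|_1=\beta(|u|-|v|)$ thus has absolute value less than $1$.
We conclude that $|\widehat u|_1=|\widehat v|_1$ and $|u|=|v|=r$.

Now $|s|=|p|=|y|+r-1$, the word $s$ ends with $y$, and $p$ begins with $y$.
So $f$ occurs in $sup$, and therefore also in $svp$.
Number the positions of $svp$ so that the suffix $y$ of $s$ starts at $0$. Then the prefix $y$ of $p$ starts at $|y|+r$.
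The occurrence of $f=yu$ starts at some $t$ with $-r<t<|y|+r$, and $t\ne0$ because $u\ne v$.
By (P1) and $\per(y)>r$, we have $0<t<|y|$.
Hence $yu$ is a factor of $yvy$, and so a rotation of $yv$. This contradicts (Y3).
\end{proof}

Consider the two numbers
\begin{equation}
\label{eq:levels}
\wt(\xi\widehat u)\qquad\text{and}\qquad\wt\bigl((\xi\widehat u)^{k-1}\xi\widehat v\bigr).
\end{equation}
By Lemma~\ref{lem:area} we can compute them without knowing the solution.
If both are zero, then by Lemma~\ref{lem:nonzero} there is no remaining solution.
Otherwise, negating $\wt$ and $K_0$ if necessary, we may assume that one of them is positive.

\subsection{Heights}
The \emph{height} of a letter in a binary word $w$ is the weight of the prefix that ends with it.
The \emph{peak} of $w$ is its leftmost letter of greatest height, and $H(w)$ is this height.
The \emph{level} of a copy of $\xi$ in a word is the weight of the prefix before it.
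Height changes linearly along a block of zeros, so a pass can find the peak.

\begin{lemma}
\label{lem:height}
Given a number $h$, the remaining solutions with $H(\xi)=h$ are easy.
\end{lemma}
\begin{proof}
By string matching, find the least $\lambda\le N$ such that $\chi(A_0[0,\lambda))$ has a letter of height greater than $h$.
Let $x$ be a remaining solution with $H(\xi)=h$.
As $k<m$, the word $w=(xu)^{k-1}xvx$ is a prefix of $\cB(x)$.
Its length is at most $3k\ell<N$, so it is a prefix of $A_0$.
We have $\chi(w)=(\xi\widehat u)^{k-1}\xi\widehat v\xi$.

The first copy of $\xi$ in this word has no letter higher than $h$.
The levels of the second and the last copy are the numbers~\eqref{eq:levels}, so one of these copies has a letter higher than $h$.
Thus $\lambda$ exists and $\ell<\lambda\le3k\ell$. Now apply Lemma~\ref{lem:kscale}.
\end{proof}

\begin{lemma}
\label{lem:peak}
The remaining solutions are easy.
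\end{lemma}
\begin{proof}
Since $\wt(\xi)=K_0$, the heights of the explicit letters of $\cA'(\xi)$ and the levels of the copies of $\xi$ do not depend on the solution.
In a pass over $\cA'$ we find:
\begin{itemize}
\item the leftmost of the highest explicit letters, its height $h_{\cA}$, and its position $a+i|\xi|$, where $i$ copies of $\xi$ precede it;
\item the leftmost copy of greatest level, say the $j$-th, its level $e_{\cA}$, and its starting position $b+(j-1)|\xi|$.
\end{itemize}
The peak of $\cA'(\xi)$ is either this letter or the peak of this copy.
For $\cB'$ we find the corresponding numbers $h_{\cB},a',i'$ and $e_{\cB},j',b'$.
As $\cA'(\xi)=\cB'(\xi)$, the two peaks coincide.
\begin{description}
\item[Both are explicit]
Then $a+i|\xi|=a'+i'|\xi|$.
If $i=i'$, then $1\le i<m'$ and the peak lies in both $\widehat A_i$ and $\widehat B_i$.
This is impossible, because $\widehat A_i$ starts $d_i>|\widehat B_i|$ positions after $\widehat B_i$ does.
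So $i\ne i'$, and the equality determines $|\xi|$.
\item[Both lie in copies of $\xi$]
They have the same position within $\xi$, so $b+(j-1)|\xi|=b'+(j'-1)|\xi|$.
Here $j\ne j'$, since $d_j>0$. Again $|\xi|$ is determined.
\item[One is explicit and the other is not]
Then $H(\xi)$ equals $h_{\cA}-e_{\cB}$ or $h_{\cB}-e_{\cA}$.
\end{description}
The first two cases give at most two lengths $\ell=|\xi|+|f|-1$, which we keep if they are integers in $[1,N]$.
The third is handled by two uses of Lemma~\ref{lem:height}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equations that do not reduce to the form~\eqref{eq:form} were solved in Section~\ref{sec:prelim}.
For the others, Lemmata~\ref{lem:scale}--\ref{lem:short}, \ref{lem:search} and~\ref{lem:peak} show that
\algmain{} computes in $\Oh(n)$ time a set $\Pi$ of $\Oh(1)$ numbers that covers all solutions.
Then $\Oh(1)$ uses of Lemma~\ref{lem:periodic} find the solutions.
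If such a use returns infinitely many, then its primitive word $p$ satisfies $ppp\cdots=P$.
This determines $p$, so at most one infinite progression arises.
\end{proof}

\section{Packed equations}
\label{sec:packed}

Suppose now that the letters and $X$ are numbers from $\{0,\dots,\sigma-1\}$, where $2\le\sigma\le n$,
and that each side is \emph{packed}, with $\lceil\log\sigma\rceil$ bits per symbol.
We work in the word RAM with words of $\Theta(\log n)$ bits, and no longer restrict the space.

\begin{theorem}
\label{thm:packed}
All solutions of a packed one-variable word equation of length $n$ can be found deterministically in $\Oh(n/\log_\sigma n)$ time.
\end{theorem}

The algorithm is again \algmain, and only its implementation changes.
Let $\alpha=\lfloor\frac1{16}\log_\sigma n\rfloor$. We may assume that $\alpha\ge8$, as otherwise Theorem~\ref{thm:main} suffices.

\subsection{Queries and tables}
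We use the following results of Kempa and Kociumaka~\cite{KK} and of Kociumaka, Radoszewski, Rytter and Wale\'n~\cite{KRRW}.
A packed text of length $n$ can be preprocessed deterministically in $\Oh(n/\log_\sigma n)$ time so that each of these \emph{queries} takes constant time:
\begin{itemize}
\item find the longest common prefix of two fragments (or, using the reversed text, their longest common suffix);
\item find the occurrences of a fragment $g$ in a fragment shorter than $2|g|$, as an arithmetic progression.
\end{itemize}
Our text consists of the two sides, long enough parts of $P$ and $Q$, and the $\Oh(1)$ further words in use, such as $f$ or the word being tested.
It has length $\Oh(n)$ and is rebuilt $\Oh(1)$ times.

A use of Lemma~\ref{lem:overlaps}, the extension of a period, and a search in a text of length proportional to the pattern now take $\Oh(1)$ queries each.
Outside the passes over the equation and the tests of Lemma~\ref{lem:test}, the algorithm makes $\Oh(\log n)$ such operations.
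For each test of (Y3) we build a separate structure, or use ordinary string matching if $|y|<\sqrt n$.
This costs $\Oh(|y|/\alpha+\sqrt n)$, and so $\Oh(n/\alpha)$ in total.

There are $\Oh(n^{1/4})$ pairs of words of length at most $\alpha$.
So we can afford a \emph{table} indexed by such a pair and by $\Oh(1)$ numbers of size $\Oh(\alpha)$, provided that an entry is computable in polylogarithmic time.
In particular, tables let us count the occurrences of $X$, and find the end of an explicit word $z$ in $\Oh(|z|/\alpha+1)$ time.
It remains to speed up the passes and the tests.

\subsection{Passes}
The \emph{summary} of a word over $\{0,1,X\}$ records:
\begin{itemize}
\item the numbers of variables, of letters and of ones;
\item the sum of the positions of the ones, with $X$ erased;
\item the number of pairs in which an $X$ precedes a one, and of pairs in which a letter precedes an $X$.
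\end{itemize}
Once the weights are known, it also records the greatest height of a letter and the greatest level of an $X$, with the first places where they are attained.
Here $X$ weighs $K_0$.
The summary of a concatenation is computed from the summaries of its parts in constant time.
The summaries of $\cA'$ and $\cB'$ give all the numbers used in Lemmata~\ref{lem:area} and~\ref{lem:peak}.

\begin{lemma}
\label{lem:summary}
For an explicit word $z$, the summary of $\widehat z$, or of a given prefix of it, can be computed in $\Oh(|z|/\alpha+1)$ time.
\end{lemma}
\begin{proof}
We consider $\widehat z=\chi(szp)$; the end words are treated in the same way.
If $|f|\le\alpha/2$, we use a table on windows of $\alpha$ letters of $szp$ that overlap by $|f|-1$.

Otherwise we list the occurrences of $f$.
Cut $f$ into three blocks of nearly equal length.
In every occurrence, some block $g$ lies wholly inside $s$, $z$ or $p$.
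For each block, we query $\Oh(|z|/|f|+1)$ overlapping windows of length at most $3|g|/2$ that together contain all such occurrences of $g$.
A window with one occurrence gives one candidate position for $f$.

In a window with several occurrences, they all lie in one maximal factor of $szp$ with period $\pi=\per(g)\le|g|/2$, by (P2).
As $\pi\le|f|/4<\per(f)$, the maximal factor of $f$ with period $\pi$ around $g$ has an end strictly inside $f$.
In an occurrence of $f$, this end is aligned with the corresponding end of the maximal factor of $szp$.
So this window also gives only one candidate.
Each candidate is found and verified with $\Oh(1)$ queries, and the lists for the three blocks are merged from left to right.
\end{proof}

\begin{lemma}
\label{lem:passes}
Each pass over the equation made by \algmain, other than a test, can be done in $\Oh(n/\alpha)$ time.
\end{lemma}
\begin{proof}
Divide the indices $1,\dots,m-1$ greedily into \emph{batches}.
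A batch is a longest run $i,\dots,j$ such that both $XA_i\cdots XA_j$ and $XB_i\cdots XB_j$ are shorter than $\alpha$, or a single index if there is no such run.
Two consecutive batches span at least $\alpha$ symbols on some side, so there are $\Oh(n/\alpha)$ batches.

A batch of the first kind is recognised and processed by a table lookup.
The table gives the summaries of its two encoded sides, the change of $d_i$ over the batch, and the minimum of $d_t-d_i-|\widehat B_t|$ for $i\le t\le j$.
The last number shows whether the batch contains $m'$. If so, we process it index by index.
Single indices and the end words are handled by Lemma~\ref{lem:summary}.
The scan of $\chi(A_0)$ in Lemma~\ref{lem:height} is done as in the proof of that lemma, stopping in the first window or block in which the height exceeds $h$.

The other passes look for the first explicit word that differs from $u$, or the next one whose zone has a defect.
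One word is tested with $\Oh(1)$ queries, which also locate the defect, and a whole batch is tested with a table.
Only the first and last batches visited need to be inspected index by index.
\end{proof}

\subsection{Testing}

\begin{lemma}
\label{lem:packedtest}
For $\ell=\Oh(n)$, the test of Lemma~\ref{lem:test} can be done in $\Oh(n/\alpha)$ time.
\end{lemma}
\begin{proof}
On each side we keep the current symbol and the position at which its image starts.
A \emph{window} consists of the next $\alpha$ symbols of a side, including the current one.
A \emph{lookup} advances the comparison until the image of one of the two windows ends.
It returns the numbers of letters and variables passed on each side, or reports a mismatch, which we then locate directly.
Each lookup finishes a window, so there are $\Oh(n/\alpha)$ of them.
If $\ell\le4\alpha$, we index a table by the windows and the two current offsets within $x$, and use only lookups.

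Let $\ell>4\alpha$, and call an explicit word \emph{long} if it has at least $\alpha$ letters.
A \emph{step} compares one segment with a query.
A long word $z$ meets $\Oh(|z|/\ell+1)$ segments, so $\Oh(n/\alpha)$ steps meet long words.

Suppose that the next segment is the intersection of two copies of $x$, and has length $a$.
One side is at the start of a copy. The other has $a$ letters of a copy left, followed by an explicit word $z$.
Unless $z$ is long or there is a mismatch within three segments, one of the following holds:
\begin{equation}
\label{eq:offset}
a>\ell-\alpha,\qquad\text{or}\qquad x=x'zx''\ \text{ for borders $x'$, $x''$ with $|x'|=a$.}
\end{equation}
We compute a set $Z$ that contains every $a$ satisfying~\eqref{eq:offset} for some $|z|<\alpha$. Let $\pi=\per(x)$.
\begin{itemize}
\item If $\pi>\ell/4$, apply~\eqref{eq:pivot} to $f=x$, with the suffix and prefix of $x$ of length $\ell-1$ as $s$ and $p$.
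It shows that we can take for $Z$ the numbers within $\alpha$ of a pivot.
\item Let $\pi\le\ell/4$, and consider the second case of~\eqref{eq:offset}.
If $a\ge\pi$, then $a\equiv\ell\pmod\pi$ by (P3).
If $a<\pi$, then $|x''|\ge\pi$, so $\pi$ divides $a+|z|$ and $a>\pi-\alpha$.
Hence we can take for $Z$ the numbers within $\alpha$ of $\pi$, $\ell-\pi$ or $\ell$, together with the \emph{generic} numbers:
those $a\equiv\ell\pmod\pi$ with $\pi+\alpha\le a\le\ell-\pi-\alpha$.
\end{itemize}

For fixed windows, a lookup has the same result for all generic $a$.
Indeed, measured from the current position, the images of symbols start and end at positions $j\ell+c$ on one side and $a+j'\ell+c'$ on the other, with $0\le c,c'<\alpha$.
Positions of these two kinds are more than $\pi$ apart, and their order does not depend on $a$.
Every explicit letter is therefore compared with a letter of $x$ at a position that is fixed modulo $\pi$.
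Every intersection of two copies is longer than $\pi$, so by (P3) its outcome also depends only on residues modulo $\pi$.

Thus $Z$ falls into $\Oh(\alpha)$ classes, and the class of a number is found in constant time.
We build a table indexed by the windows, the class of $a$, and the side that starts a copy. An entry is computed with $\Oh(\alpha)$ steps.
Whenever the next segment is an intersection of two copies with length in $Z$, we make a lookup. Otherwise we make a step.

It remains to count the steps.
Consider consecutive segments that meet no long word, each lying in an explicit word on some side.
They cannot include a whole copy of $x$, as the opposite side would have a long word there. So there are $\Oh(1)$ of them.
They are followed by a long word, the end of the sides, or an intersection of two copies.
In the last case we make a lookup, or else meet a long word or a mismatch within three steps.
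Hence there are $\Oh(n/\alpha)$ steps in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packed}]
The algorithm makes $\Oh(1)$ passes and $\Oh(1)$ tests.
By Lemmata~\ref{lem:passes} and~\ref{lem:packedtest} each takes $\Oh(n/\alpha)$ time, and so does all the other work.
\end{proof}

\subsection*{Open problems}
The algorithm of Galil and Seiferas runs in linear time even on a multihead finite automaton.
Ours uses random access and arithmetic, most notably in Lemma~\ref{lem:area}. Can such an automaton solve one-variable equations in linear time?
The algorithm of Theorem~\ref{thm:packed} uses $\Oh(n/\log_\sigma n)$ words of memory. Can its running time be achieved in constant space?

\end{document}
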